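\documentclass[12pt]{article}

\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\hs}{\mathrm{hs}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\an}[1]{\big\|\,|#1|\,\big\|}

\newcommand{\bproof}{\noindent{\bf Proof: }}
\newcommand{\eproof}{\hfill $\Box$\par\medskip}
\newcommand{\bremark}{\noindent{\bf Remark: }}
\newcommand{\eremark}{\par\medskip}

\begin{document}

\title{The Gap between the Gordon-Lewis Properties\\ $\GL$ and $\GL_2$}
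\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we show that the property $\GL_2$ does not imply the
Gordon-Lewis property $\GL$, even for a space which is both a subspace and a
quotient of $L_p\oplus L_q$, $1<p<2<q<\infty$. We then prove that the
corresponding constants of an $n$-dimensional space satisfy
$\GL(X)\le n^{1/4}\gl(X)^{1/2}$, and that this is best possible, up to
universal constants, throughout the range of $\gl(X)$.
\end{abstract}

\section*{Introduction}

In this paper we compare the two properties of Banach spaces which carry the
names of Gordon and Lewis. We prove that they are different, and we determine
how far apart their constants can be in a given dimension.

A Banach space $X$ has $\GL$ if all 1-summing operators defined on $X$ factor
through $L_1$, and it has $\GL_2$ if this holds for those with values in
$\ell_2$. The associated constants are written $\GL(X)$ and $\gl(X)$. Gordon
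and Lewis \cite{GL} proved that local unconditional structure implies $\GL$,
and Johnson, Lindenstrauss and Schechtman \cite{JLS} that the converse fails.
Whether $\GL_2$ implies $\GL$ has, as far as we know, remained open. Some
authors take $\GL_2$ as the definition, see e.g.\ \cite{P}, while in
\cite{J}, \cite{CN1}, \cite{GJN} and \cite{CN2} the two properties are
developed side by side. They are known to agree when $X$ or $X^*$ has
cotype~2. The closest earlier work is that of Junge \cite{J}, who describes
each of them in $K$-convex spaces by vector valued extensions of operators,
and that of Casazza and Nielsen, who describe each of them by embeddings into
Banach lattices \cite{CN2} and prove that $X$ has $\GL_2$ whenever $X$ and
$X^*$ embed into lattices of finite cotype \cite{CN1}.

Our argument resembles the method by which Gordon, Junge and Nielsen \cite{GJN}
treat unconditional direct sums: the sizes of the pieces of a summing operator
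are controlled in the dual unconditional norm, and trace duality turns this
control into a factorization. We work with one unconditional structure for
$X$ and another for $X^*$, each of which describes the unit ball only up to a
Euclidean ball. For Hilbert space valued operators the errors are
Hilbert-Schmidt, and Grothendieck's inequality connects the two structures.
For other ranges no such connection exists if the two structures are in a
random position relative to each other.

The results are arranged as follows.

In Section \ref{sec-1} we carry out this construction. For all
$1<p<2<q<\infty$ it yields a space with $\GL_2$ and without $\GL$ which is
isomorphic to a subspace and to a quotient of $L_p\oplus L_q$ (Theorem
\ref{thm-main}). Neither $p$ nor $q$ can be taken equal to 2.

Section \ref{sec-2} is concerned with $n$-dimensional spaces. We prove that
\[
\GL(X)\le n^{1/4}\,\gl(X)^{1/2}
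\]
(Theorem \ref{thm-upper}), and that for every $1\le\gamma\le\sqrt n$ there is
a space for which, with universal constants,
\[
\gl(X)\approx\gamma,\qquad \GL(X)\approx n^{1/4}\gamma^{1/2}
\]
(Theorem \ref{thm-lower}). In particular the largest value of $\GL(X)/\gl(X)$
has the exact order $n^{1/4}$. The same spaces give a reflexive space with
$\GL_2$ which for every $1<r<\infty$, $r\ne2$, admits a 1-summing operator
into $\ell_r$ that does not factor through $L_1$ (Corollary \ref{cor-lr}).

\setcounter{section}{-1}

\section{Notation and Preliminaries}
\label{sec-0}

All spaces are real. We refer to \cite{DJT}, \cite{P} and \cite{TJ} for the
$p$-summing norms $\pi_p$, the factorization theorem of Pietsch,
Grothendieck's inequality (with constant $K_G<2$) and Khintchine's inequality
in $L_1$ (with constant $\sqrt2$). For $T:X\to Y$ we let $\gamma_1(T)$ be the
infimum of $\|A\|\|B\|$ over all factorizations $T=BA$ with $A:X\to L_1(\mu)$
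and $B:L_1(\mu)\to Y^{**}$.

We write $\GL(X,Y)$ for the least $K\le\infty$ such that
$\gamma_1(T)\le K\pi_1(T)$ for all 1-summing $T:X\to Y$. By the closed graph
theorem it is finite exactly when all these operators factor through $L_1$. It
does not increase if $X$ or $Y$ is replaced by a 1-complemented subspace. In
this notation
\[
\GL(X)=\sup_Y\GL(X,Y),\qquad \gl(X)=\GL(X,\ell_2).
\]

The unit balls of $X$ and $\ell_p^n$ are $B_X$ and $B_p^n$. A finite
dimensional space $X$ will be regarded as a Euclidean space $H$ with a second
norm, and $X^*$ is identified with $H$ through the inner product. The polar of
$U\subseteq H$ is $U^\circ$, and $x\otimes h$ is the operator
$y\mapsto\ip xy h$. For $u:X\to Y$ and $v:X^*\to Y^*$ we put
\[
[u,v]=\tr(v^*u)=\sum_j\ip{ue_j}{ve_j},
\]
where $(e_j)$ is an orthonormal basis of $H$. If $X$ is finite dimensional and
$Y$ is finite dimensional or $\ell_2$, trace duality \cite{Kw} gives
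\begin{equation}
\label{eq-dual}
\GL(X,Y)=\sup\big\{|[u,v]|\mid \pi_1(u:X\to Y)\le1,\
\pi_1(v:X^*\to Y^*)\le1\big\}.
\end{equation}
For such $X$ only finite dimensional $Y$ are needed to compute $\GL(X)$.

Let $E$ have a normalized 1-unconditional basis with biorthogonal system
$(e_j^*)$, and let $T$ be a 1-summing operator on $(\sum X_j)_E$. The case
$p=1$ of \cite[Theorem 1.4]{GJN} states that
\begin{equation}
\label{eq-GJN}
\Big\|\sum_{j=1}^m\pi_1(T_{|X_j})e_j^*\Big\|\le\pi_1(T)
\quad\mbox{for all $m$}.
\end{equation}
Factoring each $T_{|X_j}$ through an $L_1$-space and forming the $\ell_1$-sum
of these spaces, one obtains the following result of \cite{CN1}:
\begin{equation}
\label{eq-sum}
\gl\big((\textstyle\sum X_j)_{\ell_2}\big)=\sup_j\gl(X_j).
\end{equation}

For an operator $A$ between Hilbert spaces, $\|A\|$ is the operator norm and
$\hs(A)$ the Hilbert-Schmidt norm. The modulus $|A|$ of a matrix or a vector
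is always taken entrywise. Thus $\|A\|\le\an A$ and $|AB|\le|A||B|$. By
Schur's test, $\an A\le\sqrt{\alpha\beta}$ if the row sums of $|A|$ are at
most $\alpha$ and the column sums at most $\beta$.

Finally we recall two facts on Gaussian variables. If $G$ is an $n\times n$
matrix and $g$ a vector, both with independent standard Gaussian entries, and
$T\subseteq\beta B_2^n$ is a symmetric convex body, then Chevet's inequality
in the form given by Gordon \cite{Go} reads
\begin{equation}
\label{eq-chevet}
\bE\sup_{x,y\in T}\ip x{Gy}\le2\beta\,\bE\sup_{x\in T}\ip gx .
\end{equation}
The lemma of Khatri and \v Sid\'ak \cite{Kh}, \cite{Si} states that a centered
Gaussian measure satisfies $\bP(C\cap S)\ge\bP(C)\bP(S)$ if $C$ is closed,
convex and symmetric and $S$ is a symmetric slab.

\section{A Space with $\GL_2$ and without $\GL$}
\label{sec-1}

The next definition isolates the version of (\ref{eq-GJN}) which we need. The
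summands are one dimensional, they may be linearly dependent, and a
Hilbert-Schmidt error is permitted.

\begin{definition}
\label{def-split}
Let $x_1,\dots,x_N$ belong to a Euclidean space $H$, and let $E$ be $\bR^N$
with a norm for which the unit vector basis is 1-unconditional. The set
$U=\{\sum\xi_ix_i\mid\xi\in B_E\}$, with this representation, is called
$K$-splitting if the following holds. Whenever $\tau\ge1$,
$0\le\lambda\in B_E$ and $v,D:H\to\ell_2$ satisfy $\hs(D)\le\tau$ and
\begin{equation}
\label{eq-dom}
\|vy\|\le\sum_{i=1}^N\lambda_i|\ip{x_i}y|+\|Dy\|\quad\mbox{for all $y\in H$},
\end{equation}
there are $h_i\in\ell_2$ with $\|h_i\|\le\lambda_i$ and
$\hs(v-\sum x_i\otimes h_i)\le K\tau$.
\end{definition}

\begin{lemma}
\label{lemma-orth}
If $(x_i)$ is orthonormal, then $U$ is 1-splitting for every $E$.
\end{lemma}

\bproof
By (\ref{eq-dom}), $\|vx_i\|\le\lambda_i+\|Dx_i\|$, so some multiple $h_i$ of
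$vx_i$ satisfies $\|h_i\|\le\lambda_i$ and $\|vx_i-h_i\|\le\|Dx_i\|$. Also
$\|vy\|\le\|Dy\|$ if $y$ is orthogonal to all $x_i$. It remains to compute the
Hilbert-Schmidt norm in an orthonormal basis extending $(x_i)$.
\eproof

\begin{theorem}
\label{thm-gl}
Let $U,V\subseteq H$ be $K$-splitting, let $\tau\ge1$, and let $X$ be $H$ with
a norm so that
\[
U\subseteq B_X\subseteq U+\tau B_H,\qquad
V\subseteq B_{X^*}\subseteq V+\tau B_H .
\]
Then $\gl(X)\le4+K^2\tau^2$.
\end{theorem}

\bproof
Let $U$ be represented by $(x_i)$ and $E$, and $V$ by $(y_j)$ and $F$. Take
$u:X\to\ell_2$ and $v:X^*\to\ell_2$ with 1-summing norms at most 1. A Pietsch
measure of $v$ lives on $B_X$, and is therefore the image of a probability
measure $\nu$ on the compact set $B_E\times\tau B_H$ under the map
$(\xi,h)\mapsto\sum\xi_ix_i+h$. Hence
\[
\|vy\|\le\sum_i\Big(\int|\xi_i|\,d\nu\Big)|\ip{x_i}y|
+\Big(\int\ip hy^2d\nu\Big)^{1/2}.
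\]
This is (\ref{eq-dom}) with $\lambda=\int|\xi|\,d\nu\in B_E$ and
$\hs(D)^2=\int\|h\|_H^2d\nu\le\tau^2$. The same argument applies to $u$, and
we obtain decompositions $v=v_1+v_2$ and $u=u_1+u_2$ with
\[
v_1=\sum x_i\otimes h_i,\qquad u_1=\sum y_j\otimes k_j,\qquad
\hs(v_2),\ \hs(u_2)\le K\tau ,
\]
where $\|h_i\|\le\lambda_i$, $\|k_j\|\le\mu_j$ and $0\le\mu\in B_F$.

All sums $\sum\pm\lambda_ix_i$ lie in $B_X$, and all sums $\sum\pm\mu_jy_j$
lie in $B_{X^*}$. Consequently
\[
|[u,v_1]|=\Big|\sum_i\ip{ux_i}{h_i}\Big|\le\sum_i\|u(\lambda_ix_i)\|
\le\pi_1(u)\le1,
\]
and likewise $|[u_1,v]|\le1$. For the same reason the matrix
$(\lambda_i\mu_j\ip{x_i}{y_j})$ has norm at most 1 from $\ell_\infty$ to
$\ell_1$, so Grothendieck's inequality gives
\[
|[u_1,v_1]|=\Big|\sum_{i,j}\ip{x_i}{y_j}\ip{h_i}{k_j}\Big|\le K_G<2.
\]
Since $|[u_2,v_2]|\le K^2\tau^2$ and
\[
[u,v]=[u,v_1]+[u_1,v]-[u_1,v_1]+[u_2,v_2],
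\]
the result follows from (\ref{eq-dual}).
\eproof

Such a norm exists as soon as $U\subseteq V^\circ$. Indeed, for compact convex
symmetric sets $U,V\subseteq H$ with $U\subseteq V^\circ$ let $X=X(U,V)$ be
the space whose unit ball is $\conv(U\cup(B_H\cap V^\circ))$. Then
$B_{X^*}=U^\circ\cap\conv(B_H\cup V)$, and we have
\begin{align}
\label{eq-ball}
U\cup(B_H\cap V^\circ)&\subseteq B_X\subseteq(U+B_H)\cap V^\circ
\subseteq3B_X,\\
\label{eq-dualball}
V\cup(B_H\cap U^\circ)&\subseteq B_{X^*}\subseteq(V+B_H)\cap U^\circ
\subseteq3B_{X^*}.
\end{align}
Only the last inclusions need a comment. If $x+h\in V^\circ$ with $x\in U$ and
$h\in B_H$, then $h/2\in B_H\cap V^\circ$, so $x+h\in3B_X$. The dual case is
the same.

The relative position of $U$ and $V$ will be given by the matrix of the next
lemma. The use of the Khatri-\v Sid\'ak lemma to avoid a logarithm in (ii)
follows an idea of Gluskin \cite{Gl}.

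\begin{lemma}
\label{lemma-matrix}
For every $L\ge0$ there is a $c>0$ with the following property. If $n\ge4$,
$\alpha,\beta>0$ and $F\subseteq B_2^n$ has at most $Ln$ elements, then there
is an $n\times n$ matrix $W$ so that
\begin{itemize}
\item[(i)] $\|W\|\le1$ and $\hs(W)^2\ge cn$;
\item[(ii)] $|\ip x{Wy}|\le n^{-1/2}$ for all $x,y\in F$;
\item[(iii)] $|\ip x{Wy}|\le\alpha\beta\sqrt{2\log(2n)/n}$ for all
$x,y\in\alpha B_1^n\cap\beta B_2^n$;
\item[(iv)] $\|W:\ell_r^n\to\ell_{r'}^n\|\le n^{1/2-1/r}$ for $1\le r\le2$,
where $\frac1r+\frac1{r'}=1$.
\end{itemize}
\end{lemma}

\bproof
Add the unit vector basis to $F$, and put $T=\alpha B_1^n\cap\beta B_2^n$. By
(\ref{eq-chevet}), the bound $\bE\|g\|_\infty\le\sqrt{2\log(2n)}$ and Markov's
inequality, the convex symmetric event
\[
\|G\|\le8\sqrt n,\qquad
\sup_{x,y\in T}|\ip x{Gy}|\le8\alpha\beta\sqrt{2\log(2n)}
\]
has probability at least $\frac12$. Choose $s\ge8$ with
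$\bP(|g_1|\le s)^{(L+1)^2}\ge e^{-1/100}$. Intersecting the event with the
slabs $|\ip x{Gy}|\le s$, $x,y\in F$, we retain a probability of at least
$\frac12e^{-n^2/100}$. This exceeds $e^{-n^2/16}$, which is a Chernoff bound
for $\bP(\hs(G)^2\le n^2/2)$. So the intersection contains a $G$ with
$\hs(G)^2\ge n^2/2$, and $W=G/(s\sqrt n)$ satisfies (i)--(iii) with
$c=1/(2s^2)$. Statement (iv) holds for $r=1$ by (ii) and for $r=2$ by (i),
hence in general by the Riesz-Thorin theorem.
\eproof

To such a $W$ we associate the isometries $J_1,J_2:\ell_2^n\to\ell_2^{2n}$
given by
\[
J_1y=(y,0),\qquad J_2y=\big(Wy,(I-W^*W)^{1/2}y\big).
\]
They satisfy $J_1^*J_2=W$, that is, $\ip{J_1x}{J_2y}=\ip x{Wy}$.

\begin{lemma}
\label{lemma-witness}
Let $W$ satisfy (i) of Lemma \ref{lemma-matrix}. Let
$X=(\bR^{2n},\|\cdot\|_X)$ and $Z=(\bR^n,\|\cdot\|_Z)$ be such that
\[
\pi_1(J_1^*:X^*\to Z)\le M\sqrt n,\qquad \pi_1(J_2^*:X\to Z)\le M\sqrt n,
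\qquad\|W:Z\to Z^*\|\le\delta .
\]
Then $\GL(X,Z)$ and $\GL(X,Z^*)$ are both at least $c/(M^2\delta)$.
\end{lemma}

\bproof
In (\ref{eq-dual}) take $u=J_2^*$, $v=W^*J_1^*$ if $Y=Z$, and $u=WJ_2^*$,
$v=J_1^*$ if $Y=Z^*$. In both cases $\pi_1(u)\pi_1(v)\le M^2\delta n$ and
$[u,v]=\tr(J_1WJ_2^*)=\tr(WW^*)\ge cn$.
\eproof

This brings us to the main result of the section.

\begin{theorem}
\label{thm-main}
Let $1<p<2<q<\infty$. There is a Banach space $X$, isomorphic to a subspace
and to a quotient of $L_p\oplus L_q$, which satisfies $\gl(X)\le5$ and fails
$\GL$.
\end{theorem}

\bproof
Put $\theta=\min(\frac1p-\frac12,\frac12-\frac1q)$ and
$\frac1r=\frac12+\theta$, so that $p,q'\le r<2$. For $n\ge4$ put
$t_n=n^{\theta/2}$, let $W$ be given by Lemma \ref{lemma-matrix} with $L=0$,
$\alpha=\sqrt n/t_n$ and $\beta=1$, and define in $H_n=\ell_2^{2n}$
\[
U_n=t_nJ_1(B_p^n),\qquad V_n=t_nJ_2(B_{q'}^n).
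\]
By (iv) of that lemma, $|\ip xy|\le t_n^2n^{-\theta}=1$ on $U_n\times V_n$.
Thus $X_n=X(U_n,V_n)$ is defined.

We first show that $\GL(X_n)\to\infty$. Let $Z$ have the unit ball
$\alpha B_1^n\cap B_2^n$. Extend $(J_2e_j)_{j\le n}$ to an orthonormal basis
$(f_j)_{j\le2n}$ of $H_n$, and put $x_\e=(2n)^{-1/2}\sum\e_jf_j$ for
independent random signs $\e_j$. The supremum of this unit vector on $V_n$ is
$t_n(2n)^{-1/2}n^{1/q}\le1$, so $x_\e\in B_{X_n}$. Khintchine's inequality
gives for all $y\in H_n$
\[
\|J_1^*y\|_Z\le\|y\|_2+\frac{t_n}{\sqrt n}\|J_1^*y\|_1
\le2\sqrt n\,\bE|\ip{x_\e}y|+\frac1{\sqrt n}\sum_{j=1}^n|\ip{t_nJ_1e_j}y| .
\]
As $t_nJ_1e_j\in B_{X_n}$, we conclude that
$\pi_1(J_1^*:X_n^*\to Z)\le3\sqrt n$. Interchanging $J_1$ and $J_2$, and using
(\ref{eq-dualball}) and $t_n(2n)^{-1/2}n^{1/p'}\le1$, we get
$\pi_1(J_2^*:X_n\to Z)\le3\sqrt n$. Lemma \ref{lemma-matrix} (iii) and Lemma
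\ref{lemma-witness} now yield
\begin{equation}
\label{eq-large}
\GL(X_n)\ge\frac{c\,n^{\theta/2}}{9\sqrt{2\log(2n)}} .
\end{equation}

Next we put these spaces together. In the Hilbert sum
$H^m=H_4\oplus\dots\oplus H_m$ let
\[
U^m=\Big\{(s_nx_n)\mid x_n\in U_n,\ \sum|s_n|^p\le1\Big\},\qquad
V^m=\Big\{(s_ny_n)\mid y_n\in V_n,\ \sum|s_n|^{q'}\le1\Big\}.
\]
Since $p,q'\le2$ we have $U^m\subseteq(V^m)^\circ$. These sets are weighted
$\ell_p$- and $\ell_{q'}$-balls over orthonormal systems, so Lemma
\ref{lemma-orth} and Theorem \ref{thm-gl} show that $X^m=X(U^m,V^m)$ satisfies
$\gl(X^m)\le5$.

A change of sign in one of the blocks $H_n$ preserves $U^m$, $V^m$ and
$B_{H^m}\cap(V^m)^\circ$. The projection onto a set of blocks therefore maps
each of these sets onto its intersection with the range. It follows that
$X^{m-1}$ and all $X_n$, $n\le m$, are isometrically 1-complemented subspaces
of $X^m$. Let $X$ be the completion of $\bigcup X^m$, and $P_m$ its natural
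projection onto $X^m$. By (\ref{eq-large}), $X$ fails $\GL$. If
$T:X\to\ell_2$ is 1-summing, then $\gamma_1(TP_m)\le5\pi_1(T)$ and
$TP_m\to T$ pointwise. An ultraproduct of the factorizations gives
$\gamma_1(T)\le5\pi_1(T)$.

It remains to embed $X$ and $X^*$. Rosenthal \cite{Ro} proved that for
$2<s<\infty$ and $0<w_i\le1$ the sequence space with the norm
$\max(\|z\|_s,\|(w_iz_i)\|_2)$ is isomorphic to a complemented subspace of
$L_s$. The support function of $U^m+B_{H^m}$ is
\[
(y_n)\mapsto\Big(\sum_n\|t_nJ_1^*y_n\|_{p'}^{p'}\Big)^{1/p'}
+\Big(\sum_n\|y_n\|_2^2\Big)^{1/2}.
\]
The completion $R$ of $\bigcup H^m$ in this norm is isomorphic to the direct
sum of $\ell_2$ and a Rosenthal space with $s=p'$ and weights $1/t_n$. Hence
$R^*$ embeds into $L_p$. By (\ref{eq-ball}) the norm of $x=(x_n)\in X^m$ is
3-equivalent to
\[
\max\Big(\|x\|_{R^*},\ \Big(\sum_n\|t_nJ_2^*x_n\|_q^q\Big)^{1/q}\Big),
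\]
so $X$ embeds into $L_p\oplus\ell_q$. In particular $X$ is reflexive, and
$X^*$ is the completion of $\bigcup(X^m)^*$. The same argument with
(\ref{eq-dualball}) embeds $X^*$ into $\ell_{p'}\oplus L_{q'}$, and thus $X$
is isomorphic to a quotient of $L_p\oplus L_q$.
\eproof

\bremark
By the result of \cite{CN1} quoted in the introduction, every space which is
both a subspace and a quotient of $L_p\oplus L_q$, $1<p\le2\le q<\infty$, has
$\GL_2$. If $q=2$, such a space has cotype 2, and by Maurey's theorem its
2-summing operators are 1-summing. Every 1-summing operator on it then factors
through a 1-summing operator into a Hilbert space, so the space has $\GL$.
Since $\GL$ is self-dual, the same holds if $p=2$. Both strict inequalities
$p<2<q$ are therefore needed.
\eremark

\section{Gordon-Lewis Constants of Finite Dimensional Spaces}
\label{sec-2}

In this section we find the exact order of $\GL(X)$ allowed by given values of
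$\dim X$ and $\gl(X)$. The upper estimate comes from an eigenvalue argument.

\begin{theorem}
\label{thm-upper}
Every $n$-dimensional Banach space $X$ satisfies
$\GL(X)\le n^{1/4}\gl(X)^{1/2}$.
\end{theorem}

\bproof
Let $Y$ be finite dimensional, and let $u:X\to Y$ and $v:X^*\to Y^*$ have
1-summing norms at most 1. Since $\pi_2\le\pi_1$, there are Euclidean spaces
$H_1,H_2$ and factorizations $u=b_1a_1$ through $H_1$ and $v=b_2a_2$ through
$H_2$ with $\pi_2(a_i)\le1$ and $\|b_i\|\le1$. Put
\[
R=b_2^*b_1:H_1\to H_2,\qquad S=a_1a_2^*:H_2\to H_1 .
\]
Then $[u,v]=\tr(RS)$ and $\hs(S)=\pi_2(S)\le1$. The operators $Ra_1=b_2^*u$
and $R^*a_2=b_1^*v$ are Hilbert space valued and have 1-summing norms at
most~1. For every contraction $Q:H_2\to H_1$ we therefore get from
(\ref{eq-dual})
\[
|\tr(QRSR)|=|[QRa_1,R^*a_2]|\le\gl(X).
\]
In other words, the singular numbers of $RSR$ satisfy
$\sum s_j(RSR)\le\gl(X)$.

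The inequalities of Weyl and Horn \cite[Chapter 1]{Sim} state that
$\sum|\lambda_j(AB)|^r\le\sum s_j(A)^rs_j(B)^r$ for all $r>0$, where
$\lambda_j$ denotes the eigenvalues. We apply this to $(RS)^2=(RSR)S$ with
$r=\frac23$ and use H\"older's inequality:
\[
\sum_j|\lambda_j(RS)|^{4/3}\le\Big(\sum_js_j(RSR)\Big)^{2/3}
\Big(\sum_js_j(S)^2\Big)^{1/3}\le\gl(X)^{2/3}.
\]
As $RS$ has rank at most $n$, it follows that
$|\tr(RS)|\le n^{1/4}\gl(X)^{1/2}$.
\eproof

With $p=1$ and $q=\infty$ the spaces $X_n$ of Section \ref{sec-1} already have
$\gl(X_n)\le5$ and $\GL(X_n)\ge c'n^{1/4}/\sqrt{\log n}$. To remove the
logarithm we replace the orthonormal systems by redundant systems of sparse
vectors, and this takes three lemmas. In these $k$ is an integer larger than a
suitable universal constant, and
\begin{equation}
\label{eq-param}
n=k^8,\qquad m=k^7,\qquad t=k^2=n^{1/4},\qquad N=10^6n,\qquad d=2\cdot10^6 .
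\end{equation}
We let $\|\cdot\|_{\cB}$ be the norm with unit ball $\cB=\sqrt mB_1^n+B_2^n$.

The first lemma is proved by standard probabilistic arguments. The second
inequality in (iii) is the classical one of \cite{FLM} and \cite{Ka}, and
(\ref{eq-mean}) is a case of the Rosenthal type inequalities of \cite{JS}.

\begin{lemma}
\label{lemma-random}
There are unit vectors $x_1,\dots,x_N,x_1',\dots,x_N'$ in $\ell_2^n$ so that
\begin{itemize}
\item[(i)] each $x_i$ has $k$ non-zero coordinates, all of modulus $k^{-1/2}$,
and each coordinate belongs to the support of at most $dk$ of the $x_i$;
\item[(ii)] for $s\le k^5$ the supports of any $s$ of the $x_i$ cover at least
$(k-16)s$ coordinates;
\item[(iii)] for all $y\in\bR^n$
\[
\|y\|_{\cB}\le\frac{20\sqrt n}N\sum_{i=1}^N|\ip{x_i}y|,\qquad
\|y\|_2\le\frac{20\sqrt n}N\sum_{i=1}^N|\ip{x_i'}y| .
\]
\end{itemize}
\end{lemma}

\bproof
Divide the coordinates into $k$ blocks of size $m$. Let
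$x=k^{-1/2}\sum_{l=1}^k\e_le_{j_l}$, where $j_l$ is uniformly distributed in
the $l$-th block, $\e_l$ is a random sign, and all these variables are
independent. Let the $x_i$ be independent copies of $x$.

The number of supports containing a given coordinate is binomial with mean
$dk/2$. By Chernoff's bound (i) fails with probability at most $ne^{-dk/6}$.
For (ii) fix $s$ of the vectors and reveal their $ks$ positions one at a time.
Each repeats an earlier one with conditional probability at most $s/m$. The
probability of $16s$ or more repetitions is thus at most
\[
\binom{ks}{16s}\Big(\frac sm\Big)^{16s}\le\Big(\frac{eks}{16m}\Big)^{16s}
\le n^{-2s},
\]
and (ii) fails with probability at most $\sum_{s\ge1}(N/n^2)^s$. Both bounds
tend to 0 as $k\to\infty$.

Turning to (iii), we claim that
\begin{equation}
\label{eq-mean}
\|y\|_{\cB}\le9\sqrt n\,\bE|\ip xy| .
\end{equation}
Put $\xi_l=|y_{j_l}|$ and $\Xi=(\sum\xi_l^2)^{1/2}$, and normalize $y$ so that
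$\bE\Xi=1$. Then $\bP(\Xi\le2)\ge\frac12$. Considering the disjoint events on
which exactly one $\xi_l$ exceeds 2, we find
\[
1\ge\frac12\sum_l\bE\,\xi_l1_{\{\xi_l>2\}}=\frac1{2m}\sum_{|y_j|>2}|y_j| .
\]
The variable $\eta=\sum\xi_l^21_{\{\xi_l\le2\}}$ has mean
$\sigma=\frac1m\sum_{|y_j|\le2}y_j^2$ and variance at most $4\sigma$. If
$\sigma>32$, Chebyshev's inequality would give $\bP(\eta\ge16)\ge\frac12$ and
so $\bE\Xi\ge2$. Hence $\sigma\le32$, and
$y\in2mB_1^n+6\sqrt mB_2^n\subseteq6\sqrt m\,\cB$. Since
$\bE|\ip xy|\ge(2k)^{-1/2}$ by Khintchine's inequality, (\ref{eq-mean})
follows.

Every coordinate of $x$ satisfies $\bE e^{\pm x(j)}\le1+\frac1n$, so
$\bE\|\sum x_i\|_\infty\le\log(2n)+N/n$. Symmetrization and the contraction
principle \cite[Lemma 6.3 and Theorem 4.12]{LT} give for large $k$
\begin{align*}
\bE\sup_{y\in\cB}\Big|\frac1N\sum_i|\ip{x_i}y|-\bE|\ip xy|\Big|
&\le\frac4N\,\bE\sup_{y\in\cB}\Big|\Big\langle\sum_ix_i,y\Big\rangle\Big|\\
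&\le\frac4N\Big(\sqrt m\Big(\log(2n)+\frac Nn\Big)+\sqrt N\Big)
\le\frac1{200\sqrt n}.
\end{align*}
With probability at least $\frac9{10}$ the supremum on the left is at most
$1/(20\sqrt n)$. As $\frac19-\frac1{20}>\frac1{20}$, (\ref{eq-mean}) then
gives the first inequality in (iii). The second is obtained in the same way
from independent copies of $n^{-1/2}\sum_{j=1}^n\e_je_j$, with $B_2^n$ in
place of $\cB$ and Khintchine's inequality in place of (\ref{eq-mean}).
\eproof

We fix these vectors. Let $A$ be the matrix with columns $x_1,\dots,x_N$, and
for $S\subseteq\{1,\dots,N\}$ let $A_S$ be the matrix with columns $x_i$,
$i\in S$. The next proof opens with the unique neighbor argument known from
expander codes \cite{SS}.

\begin{lemma}
\label{lemma-biorth}
There is a universal constant $K_0$ so that for every $S$ with at most $k^5$
elements there is a matrix $G_S$ satisfying
\[
A_S^*G_S=I,\qquad\an{A_S}\le K_0,\qquad\an{G_S}\le K_0 .
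\]
\end{lemma}

\bproof
Consider $s\le k^5$ of the supports. If they cover $w$ coordinates, $w_1$ of
these exactly once, then $ks\ge w_1+2(w-w_1)$, so $w_1\ge(k-32)s$ by Lemma
\ref{lemma-random} (ii). One of the supports thus has at least $k-32$
coordinates which belong to none of the others. Removing one such support at a
time, we find disjoint sets $\sigma_i$, $i\in S$, with $\sigma_i$ contained in
the support of $x_i$ and $\#\sigma_i\ge k-32\ge k/2$.

The matrix with columns $1_{\sigma_i}|x_i|$ has norm at most 1. The remaining
part of $|A_S|$ has column sums at most $32/\sqrt k$ and row sums at most
$d\sqrt k$. Hence $\an{A_S}\le K_1$, where $K_1=1+\sqrt{32d}$.

Let $\Phi$ be the matrix with the disjointly supported columns
$z_i=(k/\#\sigma_i)1_{\sigma_i}x_i$. Then $\an\Phi\le2$ and
$\ip{x_i}{z_i}=1$. Thus $A_S^*\Phi=I-R$, where $R$ has zero diagonal and
$\an R\le2K_1$. Each $x_l$ has at most 32 non-zero coordinates outside
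$\sigma_l$, so
\[
\sum_{i\in S,\,i\ne l}|\ip{x_l}{z_i}|\le\frac{64}k\quad\mbox{for all $l\in S$}.
\]
The row sums of $|R|^3$ are therefore at most $(64/k)^3$. Since this matrix
has at most $k^5$ rows, $\big\||R|^3\big\|\le k^{5/2}(64/k)^3\le\frac12$ for
large $k$. It follows that $\sum_{j\ge0}|R|^j$ converges and has norm at most
$2(1+2K_1+4K_1^2)$, and we can take $G_S=\Phi\sum_{j\ge0}R^j$.
\eproof

\begin{lemma}
\label{lemma-split}
There is a universal constant $K$ so that for every isometry $J$ of $\ell_2^n$
into a Euclidean space $H$ the set
$\{\sum_{i=1}^N\xi_iJx_i\mid\|\xi\|_1\le t\}$ is $K$-splitting.
\end{lemma}

\bproof
We use an orthonormal basis of $H$ which extends $(Je_j)$ and write $x_i$ for
$Jx_i$. This only adds zero rows to $A$, $A_S$ and $G_S$. Let
$v,D,\lambda,\tau$ be as in Definition \ref{def-split}, so that
$\|\lambda\|_1\le t$.

Let $S$ be the set of indices of the $k^5$ largest $\lambda_i$, and let
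$\lambda'$ be $\lambda$ with these entries replaced by 0. Then
$\|\lambda'\|_2^2\le t^2/k^5=1/k$. Schur's test gives $\an A\le\sqrt{dk}$, so
the vector $\mu=|A|\lambda'$ has $\|\mu\|_2\le\sqrt d$. With
$\rho(y)=\|Dy\|+\ip\mu{|y|}$ we get from (\ref{eq-dom})
\begin{equation}
\label{eq-heavy}
\|vy\|\le\sum_{i\in S}\lambda_i|\ip{x_i}y|+\rho(y).
\end{equation}
Moreover, every matrix $Q$ with columns $q_j\in H$ satisfies
\begin{equation}
\label{eq-rho}
\Big(\sum_j\rho(q_j)^2\Big)^{1/2}\le\hs(DQ)+\big\||Q|^*\mu\big\|_2
\le\an Q(\tau+\sqrt d).
\end{equation}

Put $P=G_SA_S^*$. Since $A_S^*(I-P)=0$, the sum in (\ref{eq-heavy}) vanishes
on the columns of $I-P$, and (\ref{eq-rho}) gives
\[
\hs(v(I-P))\le(1+K_0^2)(\tau+\sqrt d).
\]
Let $w_i$, $i\in S$, be the columns of $G_S$, so that
$vP=\sum_{i\in S}x_i\otimes vw_i$. By (\ref{eq-heavy}),
$\|vw_i\|\le\lambda_i+\rho(w_i)$. Choose $h_i$ with $\|h_i\|\le\lambda_i$ and
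$\|vw_i-h_i\|\le\rho(w_i)$, and put $h_i=0$ for $i\notin S$. Then
\[
\hs\Big(vP-\sum_ix_i\otimes h_i\Big)
\le\|A_S\|\Big(\sum_{i\in S}\rho(w_i)^2\Big)^{1/2}\le K_0^2(\tau+\sqrt d).
\]
Adding the two estimates we obtain the lemma with $K=(1+2K_0^2)(1+\sqrt d)$.
\eproof

With these lemmas at hand we can show that Theorem \ref{thm-upper} is sharp.
The end point $\gamma=\sqrt n$ below is classical, see \cite{FJ}.

\begin{theorem}
\label{thm-lower}
There is a universal constant $C$ so that for every positive integer $\nu$ and
every $1\le\gamma\le\sqrt\nu$ there is a $\nu$-dimensional Banach space $X$
with
\[
C^{-1}\gamma\le\gl(X)\le C\gamma,\qquad\GL(X)\ge C^{-1}\nu^{1/4}\gamma^{1/2}.
\]
\end{theorem}

\bproof
We keep the notation (\ref{eq-param}) and let $1\le\tau\le t$. Apply Lemma
\ref{lemma-matrix} to the set $F$ of all $x_i$ and $x_i'$, with
$L=2\cdot10^6$, $\alpha=t/\sqrt k$ and $\beta=2/\tau$. Put
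\[
\Omega_0=\conv\{\pm tx_i\mid i\le N\},\qquad
\Omega=\conv\{\pm tx_i,\pm\tau x_i'\mid i\le N\}.
\]
Since $t^2=\sqrt n$, part (ii) of that lemma shows that
$J_1\Omega\subseteq(J_2\Omega)^\circ$. Let
$X_{k,\tau}=X(J_1\Omega,J_2\Omega)$, a space of dimension $2n$. Its unit ball
is contained in the convex hull of $J_1\Omega_0$ and $\tau B_2^{2n}$, and the
dual ball in that of $J_2\Omega_0$ and $\tau B_2^{2n}$. Hence Theorem
\ref{thm-gl} applies to $U=J_1\Omega_0$ and $V=J_2\Omega_0$, which are
$K$-splitting by Lemma \ref{lemma-split}, and
\begin{equation}
\label{eq-glupper}
\gl(X_{k,\tau})\le4+K^2\tau^2 .
\end{equation}

Let $Z$ be $\bR^n$ with the norm $\max(t\|y\|_{\cB},\tau\|y\|_2)$. By Lemma
\ref{lemma-random} (iii) we have for $l=1,2$ and $y\in\bR^{2n}$
\[
\|J_l^*y\|_Z\le\frac{20\sqrt n}N\sum_{i=1}^N
\big(|\ip{tJ_lx_i}y|+|\ip{\tau J_lx_i'}y|\big),
\]
so the summing estimates in Lemma \ref{lemma-witness} hold with $M=40$. Since
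$\sqrt m/t=t/\sqrt k$, every $y\in B_Z$ can be written as
\begin{equation}
\label{eq-decomp}
y=y_1+y_2,\qquad\|y_1\|_1\le\frac t{\sqrt k},\qquad\|y_2\|_2\le\frac1t,\qquad
\|y_1\|_2\le\frac1\tau+\frac1t\le\frac2\tau .
\end{equation}
If $z=z_1+z_2\in B_Z$ is decomposed in the same way, then Lemma
\ref{lemma-matrix} (i) and (iii) give for large $k$
\begin{align*}
|\ip y{Wz}|&\le|\ip{y_1}{Wz_1}|+|\ip{y_1}{Wz_2}|+|\ip{y_2}{Wz}|\\
&\le\frac1{t\tau}\Big(2\sqrt{\frac{2\log(2n)}k}+2+1\Big)\le\frac4{t\tau}.
\end{align*}
By Lemma \ref{lemma-witness},
\begin{equation}
\label{eq-GLlower}
\GL(X_{k,\tau})\ge\frac c{6400}\,n^{1/4}\tau .
\end{equation}

For $\nu$ below a universal bound we take $X=\ell_2^\nu$ and adjust $C$.
Otherwise let $k$ be the largest integer with $2k^8\le\nu$, put
$\tau=\min(\sqrt\gamma,k^2)$ and let $X=X_{k,\tau}\oplus_2\ell_2^{\nu-2n}$.
Then $n$ and $\tau^2$ are equivalent to $\nu$ and $\gamma$ with universal
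constants. The upper bound for $\gl(X)$ follows from (\ref{eq-glupper}) and
(\ref{eq-sum}), and the lower bound for $\GL(X)$ from (\ref{eq-GLlower}).
Theorem \ref{thm-upper} then gives the lower bound for $\gl(X)$.
\eproof

On every Banach space the 1-summing operators into $\ell_1$ factor through
$L_1$, and by injectivity so do those into $\ell_\infty$. Our last result says
that $\GL_2$ adds no exponent to this list other than 2.

\begin{corollary}
\label{cor-lr}
There is a separable reflexive Banach space $X$ with $\GL_2$ so that for every
$1<r<\infty$, $r\ne2$, some 1-summing operator from $X$ to $\ell_r$ does not
factor through $L_1$.
\end{corollary}

\bproof
Let $X$ be the $\ell_2$-sum of the spaces $X_{k,1}$ over all large $k$. It has
$\GL_2$ by (\ref{eq-glupper}) and (\ref{eq-sum}). Fix $1<r<2$ and put
$\theta=\frac1r-\frac12$, so that $0<\theta<\frac12$. For $y\in B_Z$ we get
from (\ref{eq-decomp}) and H\"older's inequality
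\[
\|y\|_r\le\|y_1\|_1^{2\theta}\|y_1\|_2^{1-2\theta}+n^\theta\|y_2\|_2
\le2k^{3\theta}+k^{8\theta-2}.
\]
Thus Lemma \ref{lemma-witness} applies with $\ell_r^n$ in place of $Z$, with
$M=40(2k^{3\theta}+k^{8\theta-2})$ and, by Lemma \ref{lemma-matrix} (iv), with
$\delta=k^{-8\theta}$. Since
\[
M\sqrt\delta=40(2k^{-\theta}+k^{4\theta-2})\to0\quad\mbox{as $k\to\infty$},
\]
both $\GL(X,\ell_r)$ and $\GL(X,\ell_{r'})$ are infinite.
\eproof

\end{document}
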